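\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,booktabs,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\ind}{ind}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Mh}{\widehat{M}}

\title{Independent sets in regular uniform hypergraphs by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chang, Fang, Gao and Yang recently proved the conjecture of Balogh, Bollob\'as and Narayanan on the maximum number of independent sets in a $d$-regular $r$-uniform hypergraph, and found the extremal hypergraphs. We give a simpler proof of their theorem for all $r\ge2$ and $d\ge1$, including the case of equality. A single interpolation reduces the problem to a lower bound for one explicit integral. The only outside result used is Harris's inequality.
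\end{abstract}

\section{Introduction}

A set of vertices of a hypergraph $H$ is independent when no edge lies inside it, and $\ind(H)$ denotes the number of such sets, the empty set included. How large can $\ind(H)$ be if $H$ is $r$-uniform and $d$-regular on $n$ vertices?

For graphs, Alon \cite{Alon} found the exponential rate as $d$ grows. The sharp bound $\ind(K_{d,d})^{n/(2d)}$ is due to Kahn \cite{Kahn} in the bipartite case and to Zhao \cite{Zhao} in general.

Let $H_d^r$ be obtained from $K_{d,d}$ by replacing each vertex of one class with a set of $r-1$ vertices. This hypergraph is $d$-regular and $r$-uniform, has $rd$ vertices, and has
\[
B_{r,d}=2^{(r-1)d}+(2^d-1)(2^{r-1}-1)^d
\]
independent sets. Balogh, Bollob\'as and Narayanan \cite{BBN} conjectured that it is extremal. Chang, Fang, Gao and Yang \cite{CFGY} confirmed this in the following form.

\begin{theorem}\label{main}
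If $r\ge2$, $d\ge1$ and $H$ is a finite simple $d$-regular $r$-uniform hypergraph with $n$ vertices, then
\[
\ind(H)\le B_{r,d}^{\,n/(rd)}.
\]
The hypergraphs attaining the bound are exactly the disjoint unions of copies of $H_d^r$.
\end{theorem}

The quasi-bipartite case of the bound was settled in \cite{BBN}. Cohen, Perkins, Sarantis and Tetali \cite{CPST} studied linear hypergraphs without cross-edges by the occupancy method of Davies, Jenssen, Perkins and Roberts \cite{DJPR}. Further partial results, due to Sarantis, Tetali and Zheng and to Ferudun, are described in \cite{CFGY}.

Call an $(r-1)$-set \emph{saturated} if $d$ edges contain it. The proof in \cite{CFGY} deletes the saturated sets, applies the occupancy method to what is left, and then restores them using two inequalities of Sah, Sawhney, Stoner and Zhao \cite{SSSZ19,SSSZ20}. The last step incurs a loss. This is paid for by degree-dependent vertex weights, whose verification takes a comparison between ranks, separate reconstruction estimates for large and small degrees, and 175 numerical comparisons.

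Here the saturated sets are kept. We contract each to a vertex and raise its probability at a specially chosen speed, while the other probabilities rise from $0$ to $1/2$. At each moment we consider only the subfamily of contracted vertices that does best against the desired bound. Its maximality supplies the one estimate that occupancy does not give, and it also yields the equality case. No degree weights, reconstruction or rank comparison are needed. Some arithmetic remains: the final integral is bounded by general estimates for all but eighteen pairs $(r,d)$, and each of those takes one evaluation of an explicit formula.

Several ingredients come from \cite{CFGY}, and we prove each of them here. They are the use of saturated sets, the link bounds of Lemma~\ref{link} (their Lemmas 2.3, 4.1 and 4.2), the double count that Lemma~\ref{edge} recasts (their Lemma 4.4), and the Cauchy--Schwarz bound for small cases. Our proof of Lemma~\ref{link} follows theirs in outline, but needs neither the Kruskal--Katona theorem nor Dughmi's criterion. The new ingredient is the interpolation in Section~\ref{proof}. That section derives Theorem~\ref{main} from Proposition~\ref{integral}, which is proved in Section~\ref{est}.

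\section{Preliminary}\label{prelim}

Throughout, $k=r-1$, $0<p\le1/2$ and $q=1-p$. We write $e(G)$ for the number of edges of $G$, and $G-W$ for the hypergraph induced on the complement of $W$. Logarithms are natural.

Select each vertex $x$ of a hypergraph $G$ independently with probability $p_x<1$. Let $\Pi(G)$ be the probability that the selected set is independent, and let $I$ be this set conditioned on being independent. Say that $x$ is \emph{blocked} if $I\cup\{x\}$ contains an edge, and let $h_x$ be the probability of this event. Given $I\setminus\{x\}$, the vertex $x$ lies in $I$ with probability $0$ if it is blocked and $p_x$ otherwise. Hence $\Pr(x\in I)=p_x(1-h_x)$, and
\begin{equation}\label{deriv}
\frac{\partial\log\Pi(G)}{\partial p_x}=\frac{\Pr(x\in I)-p_x}{p_x(1-p_x)}=-\frac{h_x}{1-p_x}.
\end{equation}
For every vertex set $W$ we also have
\begin{equation}\label{void}
\Pr(I\cap W=\varnothing)=\frac{\Pi(G-W)}{\Pi(G)}\prod_{x\in W}(1-p_x).
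\end{equation}
With probabilities $p$ and $P$ on its two classes, $\Pi(K_{d,d})$ equals
\[
b(p,P)=q^d+(1-q^d)(1-P)^d.
\]
Put $b_0=b(1/2,2^{-k})=2^{-rd}B_{r,d}$. As $e(H)=nd/r$, the bound in Theorem~\ref{main} reads
\begin{equation}\label{goal}
2^{-n}\ind(H)\le b_0^{\,e(H)/d^2}.
\end{equation}
We prove it by means of the following observation.

\begin{lemma}\label{max}
Let $\mathcal R$ be a finite family of continuous, piecewise $C^1$ functions on $[0,1/2]$, all vanishing at $0$. Suppose that $R'(p)\le0$ whenever $R(p)$ is the largest value of the family at $p$, except for finitely many $p<1/2$. Then every $R\in\mathcal R$ is nonpositive, and $R(1/2)=0$ implies $R'(1/2)=0$.
\end{lemma}
\begin{proof}
The pointwise maximum is Lipschitz, and almost everywhere its derivative is that of a function attaining it. So the maximum is nonincreasing. If $R(1/2)=0$, then $R$ is largest at $1/2$, giving $R'(1/2)\le0$, while $R\le0$ gives $R'(1/2)\ge0$.
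\end{proof}

The graph case is a model for the later argument, so we include a proof. Deleting a neighbourhood and comparing with the smaller graph is also the basis of the inductions in \cite{GZ,SSSZ19}.

\begin{theorem}[Kahn, Zhao]\label{graph}
Every $d$-regular graph $H$ satisfies \eqref{goal} with $r=2$. If equality holds, then every component of $H$ is $K_{d,d}$.
\end{theorem}
\begin{proof}
Give every vertex probability $p$. Put $b=b(p,p)$ and $y=1-q^d/b$, so that $0<y<1$ and $-q(\log b)'=2dy$. For each induced subgraph $G$ of $H$, let $R_G=\log\Pi(G)-d^{-2}e(G)\log b$. Suppose that $R_G(p)$ is largest. If $v$ has degree $m$ in $G$, its neighbourhood $N(v)$ meets at most $dm$ edges. By \eqref{void}, maximality and concavity,
\[
1-h_v=q^m\,\frac{\Pi(G-N(v))}{\Pi(G)}\le q^mb^{-m/d}=(1-y)^{m/d}\le1-\frac md\,y.
\]
Summing over $v$ and using \eqref{deriv} gives $R_G'(p)\le0$. Thus $R_H(1/2)\le0$, which is \eqref{goal}.

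If $R_G(1/2)=0$, Lemma~\ref{max} forces equality throughout the display at $p=1/2$. Then all degrees of $G$ are $0$ or $d$, each $N(v)$ spans no edge, and $R_{G-N(v)}(1/2)=0$. Apply this to $H$ and then to $H-N(v)$. A vertex with a neighbour in $N(v)$ must be isolated in $H-N(v)$, so its neighbourhood is $N(v)$. The component of $v$ is therefore $K_{d,d}$.
\end{proof}

Let $\mu_p$ be the law of a random set containing each element independently with probability $p$. Harris's inequality \cite{Harris} states that two decreasing functions have nonnegative covariance under $\mu_p$. A \emph{decreasing tilt} is a probability measure whose density with respect to $\mu_p$ is decreasing. Passing from $\mu_p$ to such a measure cannot lower the mean of a decreasing function or raise that of an increasing one.

For $d\ge2$, put
\[
M_j=\frac{j}{1+q+\dots+q^{j-1}}=\frac{jp}{1-q^j},\qquad
\Mh=\begin{cases}2/(2-p^2)&d=2,\\ 3/(1+2q)&d=3,\\ 4/(1+q)^2&d=4,\\ M_{d-1}&d\ge5.\end{cases}
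\]
The numbers $M_j$ increase with $j$. Also $\Mh\ge M_{d-1}$, since for $d=2,3,4$ the difference $\Mh-M_{d-1}$ is, respectively,
\begin{equation}\label{diff}
\frac{p^2}{2-p^2},\qquad \frac{p}{(2-p)(3-2p)},\qquad \frac{p^3}{(1+q)^2(1-q^3)}.
\end{equation}
The next proof decomposes an event according to the first set present, as in the proof of Janson's inequality by Boppana and Spencer \cite{BS}.

\begin{lemma}\label{link}
Let $e_1,\dots,e_m$ be distinct sets of the same size $s\ge1$. Let $C$ count those contained in a random set $X$ whose law $\nu$ is a decreasing tilt. Then $\E_\nu C\le M_m\,\nu(C>0)$. If $m=d\ge2$ and the sets have fewer than $s-1$ common elements, then $\E_\nu C\le\Mh\,\nu(C>0)$.
\end{lemma}
\begin{proof}
Order the sets so that $w_i=\nu(e_i\subseteq X)$ is nonincreasing. Let $\pi_i$ be the $\mu_p$-probability, given $e_i\subseteq X$, that $X$ contains none of $e_1,\dots,e_{i-1}$. Conditioning $\nu$ on $e_i\subseteq X$ leaves a decreasing tilt on the other coordinates, so
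\[
\nu(C>0)\ge\sum_iw_i\pi_i,\qquad\text{while}\qquad\E_\nu C=\sum_iw_i.
\]
By partial summation, $\E_\nu C\le M\nu(C>0)$ holds as soon as $\pi_1+\dots+\pi_j\ge j/M$ for every $j\le m$. Each earlier set has an element outside $e_i$, so Harris's inequality gives $\pi_i\ge q^{i-1}$. This proves the first assertion. It also shows that, under $\mu_p$,
\begin{equation}\label{union}
\text{one of $j$ distinct $s$-sets lies in $X$ with probability at least } p^s(1+q+\dots+q^{j-1}).
\end{equation}

For the second assertion only $j=d$ remains, because $\Mh\ge M_{d-1}$. We need the sum $\Sigma=\pi_1+\dots+\pi_d=p^{-s}\mu_p(C>0)$ to be at least $d/\Mh$. If $d=2$, this follows from $\pi_2\ge1-p^2$. For $d\ge3$ we claim that
\begin{equation}\label{nonstar}
\Sigma\ge q+(1+q+\dots+q^{d-2}).
\end{equation}
Suppose some element lies in exactly $j$ of the sets, where $2\le j<d$. Condition on whether it is in $X$. Use \eqref{union} for the $j$ sets through it if so, and for the other $d-j$ sets if not. We get $\Sigma\ge(1+\dots+q^{j-1})+(q+\dots+q^{d-j})$, and a termwise comparison gives \eqref{nonstar}. If there is no such element, the sets are disjoint outside their common part, and $\pi_i\ge(1-p^2)^{i-1}$. Then \eqref{nonstar} follows from $(1-p^2)^2\ge q$.

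For $d=3,4$ the right side of \eqref{nonstar} is $d/\Mh$. For $d\ge5$ it is at least $d/M_{d-1}$, since $q\ge1/M_4\ge1/M_{d-1}$ when $q\ge1/2$.
\end{proof}

For $0\le i\le k$, define the increasing function
\[
\psi(i)=\frac1r\sum_{j=0}^{i}p^{-j}\binom ij\Big/\binom kj.
\]
If $S$ is a $k$-set, then $\psi(|X\cap S|)$ has mean $1$ under $\mu_p$. The two largest values of $\psi$ are
\begin{equation}\label{psi}
\psi(k-1)=\frac{\alpha}{rkp^k},\quad\psi(k)=\frac{\alpha+\omega}{rkp^k},\qquad\text{where}\quad
\alpha=\sum_{j=1}^{k}jp^j,\quad\omega=\sum_{j=0}^{k-1}(k-j)p^j.
\end{equation}

\begin{lemma}\label{edge}
If $e$ is an edge of size $r$ whose vertices all have probability $p$, then
\[
\sum_{v\in e}\E\bigl[\psi(|I\cap(e\setminus\{v\})|)\,\mathbf 1_{\{v\text{ blocked}\}}\bigr]=1.
\]
\end{lemma}
\begin{proof}
List $e$ as $v_1,\dots,v_r$ and put $W_j=\{v_1,\dots,v_j\}$. For $0\le j\le k$,
\[
p^{-j}\Pr(W_j\subseteq I)-p^{-j-1}\Pr(W_{j+1}\subseteq I)=p^{-j}\Pr(W_j\subseteq I,\ v_{j+1}\text{ blocked}).
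\]
The left sides sum to $1$, because $I$ does not contain $e$. Now average over all orderings of $e$.
\end{proof}

\section{Proof of Theorem~\ref*{main}}\label{proof}

For $k,d\ge2$, define
\begin{equation}\label{Ldef}
L(p)=\max\left\{\frac{d\alpha+\omega\Mh}{rkp^k},\ \max_{1\le\ell<d}\Bigl(\frac{\ell\alpha+\omega M_\ell}{rkp^k}+d-\ell\Bigr)\right\},
\qquad c(p)=\int_0^p\frac{\mathrm dt}{(1-t)L(t)}.
\end{equation}
The term $\ell=1$ equals $\psi(k)+d-1$, so $L>d$ and $L\ge1/(rp^k)$. All the calculation in the proof is contained in the following statement.

\begin{prop}\label{integral}
For all $k,d\ge2$ we have $d^2c(1/2)>-\log b_0$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Disjoint unions of copies of $H_d^r$ attain the bound, as $\ind$ is multiplicative over components. When $d=1$, every $H$ is such a union. When $r=2$, we use Theorem~\ref{graph}. So assume that $k,d\ge2$.

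\emph{Contraction.} An edge that meets a saturated set contains it, by regularity. No edge meets two saturated sets. Otherwise the two sets would share a vertex, since $2k>r$, and the $d\ge2$ edges through that vertex would all equal their union. In particular the saturated sets are disjoint.

Contract each saturated set to a vertex. Let $\mathcal S$ be the set of these new vertices, $U$ the set of the remaining vertices, and $F=H[U]$. Each $s\in\mathcal S$ now lies in the $d$ edges $\{s,v\}$, where $v$ ranges over a set $T_s\subseteq U$. Thus $e(H)=d|\mathcal S|+e(F)$. For $A\subseteq\mathcal S$, let $G_A$ be the part of the contracted hypergraph induced on $U\cup A$.

Give the vertices of $U$ probability $p$, and those of $\mathcal S$ probability $P=P(p)$, where
\begin{equation}\label{path}
P(1/2)=2^{-k},\qquad\frac{qP'}{1-P}=\frac{d}{(1-q^d)L}.
\end{equation}
We solve this equation backwards from $p=1/2$; its right side is bounded and continuous. If the solution reaches $0$, we put $P=0$ for all smaller $p$. At $p=1/2$ we have $\Pi(G_{\mathcal S})=2^{-n}\ind(H)$.

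Write $b=b(p,P(p))$ and
\[
R_A(p)=\log\Pi(G_A)-\frac{|A|}{d}\log b+e(F)\,c(p).
\]
These functions vanish at $0$, and we check the hypothesis of Lemma~\ref{max} for them. Fix $p$, and take $A$ with $R_A(p)$ largest. On an interval where $P=0$, all the functions equal $R_\varnothing$. We may therefore assume that either \eqref{path} holds at $p$ or $A=\varnothing$.

Let $I$ be the random independent set of $G_A$. For $v\in U$, let $N(v)=\{s\in A:v\in T_s\}$, let $m_v=|N(v)|$, and let $\ell_v$ be the degree of $v$ in $F$. Then $m_v+\ell_v\le d$ and $\sum_vm_v=d|A|$. Subsets of independent sets are independent, so the law of $I\cap U$ is a decreasing tilt after conditioning on $I\cap A$, or on the absence of any given vertices.

\emph{The contracted vertices.} A vertex $s\in A$ is blocked exactly when $I$ meets $T_s$. Condition on $s\notin I$ and apply Lemma~\ref{link} to the singletons of $T_s$. This gives
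\[
p\sum_{v\in T_s}(1-h_v)=\E|I\cap T_s|\le M_dh_s=\frac{dp\,h_s}{1-q^d}.
\]
Hence, by \eqref{deriv} and \eqref{path},
\begin{equation}\label{one}
-qL\,(\log\Pi(G_A))'=L\sum_{v\in U}h_v+\sum_{s\in A}\frac{d\,h_s}{1-q^d}\ \ge\ d|A|+\sum_{v\in U}(L-m_v)h_v.
\end{equation}

\emph{The edges of $F$.} Let $\Lambda_v$ be the sum of $\psi(|I\cap(e\setminus\{v\})|)$ over the edges $e$ of $F$ through $v$. By Lemma~\ref{edge},
\[
e(F)=\sum_{v\in U}\E\bigl[\Lambda_v\mathbf 1_{\{v\text{ blocked}\}}\bigr].
\]
We split the event that $v$ is blocked into two parts.

The first part is the event that $I$ meets $N(v)$; call its probability $y_v$. This event depends only on $I\cap A$, and $\psi$ is increasing with $\mu_p$-mean $1$. So the mean of $\Lambda_v$ given this event is at most $\ell_v$.

The second part has probability $h_v-y_v$. It is the event that $I$ avoids $N(v)\cup\{v\}$ and $C>0$, where $C$ counts the edges $e\ni v$ of $F$ with $e\setminus\{v\}\subseteq I$. By \eqref{psi},
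\[
\Lambda_v\le\frac{\ell_v\alpha+\omega C}{rkp^k}.
\]
By Lemma~\ref{link}, the mean of $C$ given this event is at most $M_{\ell_v}$. It is at most $\Mh$ when $\ell_v=d$, because $U$ contains no saturated set. In either case, \eqref{Ldef} bounds the conditional mean of $\Lambda_v$ by $L-(d-\ell_v)\le L-m_v$.

Therefore $e(F)\le\sum_v[\ell_vy_v+(L-m_v)(h_v-y_v)]$. Since $m_v+\ell_v\le d$, this implies
\begin{equation}\label{two}
\sum_{v\in U}(L-m_v)h_v\ge e(F)+(L-d)\sum_{v\in U}y_v.
\end{equation}

\emph{Maximality.} Put $y=1-(1-P)^d/b$. Deleting $N(v)$ leaves $F$ untouched, and $R_{A\setminus N(v)}(p)\le R_A(p)$. So \eqref{void} and concavity give
\begin{equation}\label{three}
1-y_v=(1-P)^{m_v}\,\frac{\Pi(G_{A\setminus N(v)})}{\Pi(G_A)}\le(1-y)^{m_v/d}\le1-\frac{m_v}{d}\,y.
\end{equation}
Thus $\sum_vy_v\ge|A|y$. With \eqref{one} and \eqref{two}, we obtain
\[
-qL\,(\log\Pi(G_A))'\ge e(F)+|A|\bigl(d+(L-d)y\bigr).
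\]
On the other hand $qLc'=1$, and differentiating $b$ along \eqref{path} gives
\[
-qL\,(\log b)'=dLy+d^2(1-y)=d\bigl(d+(L-d)y\bigr).
\]
Hence $R_A'(p)\le0$, as required.

Lemma~\ref{max} now gives $R_{\mathcal S}(1/2)\le0$. By Proposition~\ref{integral},
\[
2^{-n}\ind(H)\le b_0^{|\mathcal S|/d}\exp\bigl(-e(F)\,c(1/2)\bigr)\le b_0^{\,e(H)/d^2},
\]
and the second inequality is strict unless $F$ has no edges. This proves \eqref{goal}.

\emph{Equality.} Suppose that equality holds, so that $e(F)=0$ and $R_{\mathcal S}(1/2)=0$. For any $A$ with $R_A(1/2)=0$, Lemma~\ref{max} gives $R_A'(1/2)=0$. As $L>d$, both inequalities in \eqref{three} are then equalities at $p=1/2$, for every $v$. Since $0<y<1$ there, we get $m_v\in\{0,d\}$ and $R_{A\setminus N(v)}(1/2)=0$.

Apply this to $\mathcal S$ and then to $\mathcal S\setminus N(v)$. A vertex $u\in U$ with a neighbour in $N(v)$ has none outside it, so $N(u)=N(v)$. Thus each component of the graph $G_{\mathcal S}$ is $K_{d,d}$, and each component of $H$ is $H_d^r$.
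\end{proof}

\section{Estimates}\label{est}

It remains to prove Proposition~\ref{integral}. In this section $k,d\ge2$, and all integrals are over $[0,1/2]$.

\subsection{The integrand}

We first remove the maximum from \eqref{Ldef}. Let $\kappa=0$ for $k\ge4$ and $\kappa=1$ for $k=3$. For $k=2$, let $\kappa=2,1,\frac72$ when $d=2,3,4$, respectively, and let $\kappa=4$ when $d\ge5$. Put
\[
K=d\alpha+\omega\Mh+\kappa p^3.
\]

\begin{lemma}\label{major}
We have $rkp^kL\le K$.
\end{lemma}
\begin{proof}
Since $p\le1/2$,
\begin{equation}\label{basic}
\alpha\ge(2^{k+1}-k-2)p^k\ge rkp^k\quad(k\ge4),\qquad p+2p^2+4p^3\ge rkp^k\quad(k=2,3).
\end{equation}
In particular $\alpha+p\omega/2\ge rkp^k$ for every $k$, as $p\omega/2\ge p\ge4p^3$. With $q=e^{-2\theta}$, the quantity $M_\ell-\ell p/2=(\ell p/2)\coth(\ell\theta)$ increases with $\ell$, so $M_{\ell+1}-M_\ell\ge p/2$. The inner maximum in \eqref{Ldef} is therefore attained at $\ell=d-1$, and it is enough to show that
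\[
\alpha+\omega(\Mh-M_{d-1})+\kappa p^3\ge rkp^k.
\]
This follows at once from \eqref{basic} unless $k=2$ and $d\le4$. In those cases $\omega=2+p$, and the three expressions in \eqref{diff}, multiplied by $\omega$, are at least $2p^3$, $3p^3$ and $p^3/2$. For the second, use $p(3-2p)\le1$ and $3p(2-p)\le2+p$. So $\omega(\Mh-M_{d-1})\ge(4-\kappa)p^3$, and \eqref{basic} applies again.
\end{proof}

Let $J=-\log(1-2^{-k})$, and let $\langle\cdot\rangle$ denote the mean for the probability density $kp^{k-1}/(J(1-p^k))$ on $[0,1/2]$. Note that $\alpha+p\omega=r(p+\dots+p^k)$, and put
\[
D=\frac{K}{\alpha+p\omega},\qquad\eta=\frac{p\omega}{\alpha+p\omega}.
\]
Lemma~\ref{major} gives
\begin{equation}\label{cbound}
c(1/2)\ge\int\frac{rkp^k}{qK}\dd p=J\,\langle1/D\rangle.
\end{equation}
Strict concavity of the logarithm gives $-\log b_0<(1-2^{-d})dJ$. Thus Proposition~\ref{integral} holds whenever
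\begin{equation}\label{suff}
\langle d/D\rangle\ge1-2^{-d}.
\end{equation}

Two simple bounds will be used. First, $r\eta$ is the average of $k-j$ over $0\le j<k$ with weights $p^j$, and the average of $j$ is at most $p/q\le1$. Hence
\[
\frac{k-1}{r}\le\eta\le\frac kr.
\]
Second, $1/(1-p^k)$ is increasing, so $\langle f\rangle\le k2^k\int p^{k-1}f\dd p$ for decreasing $f$. In particular,
\begin{equation}\label{moments}
\langle1/p-2\rangle\le\frac{2}{k-1},\qquad\langle q^j\rangle\le2^k\Big/\binom{j+k}{k},
\end{equation}
where for the second bound we extended the integral to $[0,1]$.

\subsection{Large ranks}

\begin{lemma}\label{ranks}
Inequality \eqref{suff} holds if $k\ge5$, or if $k=4$ and $d\ge4$.
\end{lemma}
\begin{proof}
Here $D=d+\eta(\Mh/p-d)$. The function $(\Mh-1)/p$ increases with $p$. For $d=2,3,4$ it equals $p/(2-p^2)$, $2/(3-2p)$ and $(4-p)/(2-p)^2$. For $d\ge5$ its derivative is $p^{-2}(1-q^{d-2}M_{d-1}^2)$, which is nonnegative by the AM--GM inequality. Hence $\Mh/p-d\le1/p-2+g$, where $g=2\Mh(1/2)-d$. The values of $g$ are $\frac27,0,-\frac49$ for $d=2,3,4$, and $\frac{d-1}{2^{d-1}-1}-1$ for $d\ge5$. By \eqref{moments},
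\[
\langle D\rangle-d\le\frac{2k}{k^2-1}+\langle\eta\rangle g.
\]
By Jensen's inequality, it suffices that the right side be at most $d/(2^d-1)$. For $k\ge5$ it is at most $\frac{55}{84}<\frac23$ when $d=2$, and at most $\frac5{12}<\frac37$ when $d=3$. For $k,d\ge4$ it is at most $\frac8{15}+\frac35g$. This equals $\frac4{15}$ for $d=4$, is less than $\frac1{10}$ for $d=5$, is less than $\frac1{25}$ for $d=6$, and is negative for $d\ge7$.
\end{proof}

\subsection{Large degrees}

\begin{lemma}\label{degrees}
Inequality \eqref{suff} holds if $k=3$ and $d\ge7$, or if $k=2$ and $d\ge13$.
\end{lemma}
\begin{proof}
Put $z=q^{d-1}$, $\tau=(kz+z^2)/r$ and $\xi=(p+2p^2+4p^3)/(\alpha+p\omega)$. Then
\[
D=d-1+\xi+\frac{(d-1)\eta z}{1-z}\le(d-1+\xi)\,\frac{r-z}{r(1-z)}.
\]
Since $r(1-z)/(r-z)\ge1-\tau\ge0$, we get
\[
\frac dD\ge\frac{d-d\tau}{d-1+\xi}=1+\frac{1-\xi-d\tau}{d-1+\xi}.
\]
For $k=3$ we have $\xi\le\frac37$, and \eqref{moments} gives
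\[
d\langle\tau\rangle\le\frac{36}{(d+1)(d+2)}+\frac6{4d^2-1}<\frac47.
\]
So $\langle d/D\rangle>1$. For $k=2$ we have $\frac13\le\xi\le\frac23$. Partial fractions and \eqref{moments} give
\[
\langle\xi\rangle=\frac1J\Bigl(\frac76\log2+\frac52\log\frac32-\frac53\Bigr)<0.55,\qquad
d\langle\tau\rangle\le\frac{16}{3(d+1)}+\frac4{3(2d-1)}<0.435.
\]
Hence $\langle d/D\rangle-1\ge\dfrac{0.45}{d-1/3}-\dfrac{0.435}{d-2/3}>0$.
\end{proof}

\subsection{Small degrees}

Eighteen pairs $(k,d)$ remain. Since $1/\Mh$ is a polynomial in $p$, so are $\phi=p^k/\Mh$ and $\chi=qK/\Mh$. By \eqref{cbound} and the Cauchy--Schwarz inequality,
\[
d^2c(1/2)\ge\Gamma:=d^2rk\,\frac{\bigl(\int\phi\dd p\bigr)^2}{\int\phi\chi\dd p}.
\]
The number $\Gamma$ is rational and is found by integrating term by term. For example, when $(k,d)=(2,3)$,
\[
\phi=p^2-\tfrac23p^3,\qquad\chi=2+2p-7p^3+\tfrac73p^4+\tfrac23p^5.
\]
The two integrals are $\frac1{32}$ and $\frac{7721}{103680}$, so $\Gamma=\frac{10935}{15442}>0.708$, whereas $-\log b_0=\log\frac{512}{253}<0.705$. In the table, $\Gamma$ is rounded down and $-\log b_0$ is rounded up.

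\begin{center}\footnotesize\setlength{\tabcolsep}{3.5pt}
\begin{tabular}{llccccccccccc}
\toprule
&$d$&2&3&4&5&6&7&8&9&10&11&12\\
\midrule
$k=2$&$\Gamma$&0.406&0.708&1.026&1.347&1.659&1.968&2.272&2.573&2.872&3.168&3.463\\
&$-\log b_0$&0.398&0.705&1.025&1.343&1.657&1.965&2.267&2.566&2.861&3.154&3.445\\
\midrule
$k=3$&$\Gamma$&0.202&0.347&0.513&0.671&0.820\\
&$-\log b_0$&0.194&0.341&0.491&0.639&0.783\\
\midrule
$k=4$&$\Gamma$&0.102&0.174\\
&$-\log b_0$&0.096&0.168\\
\bottomrule
\end{tabular}
\end{center}

In every case $\Gamma>-\log b_0$. Together with Lemmas~\ref{ranks} and~\ref{degrees}, this proves Proposition~\ref{integral} and completes the proof of Theorem~\ref{main}.

\end{document}
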